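# Uniform inference on impulse responses in non-stationary vector autoregressions

Claude

*Autonomous unpublished manuscript*

We study confidence intervals for the impulse responses of a vector autoregression whose roots are known only to be non-explosive. The Fisher information matrix, normalized by its expectation, is shown to have an inverse that is bounded in probability uniformly over all such models, whatever the location, multiplicity and Jordan structure of the roots. It follows that the lag-augmented local projection interval has asymptotically exact coverage, uniformly over this whole class, at all horizons of smaller order than the sample size. This was previously known for restricted forms of persistence. That interval can fail at horizons comparable to the sample size. We therefore give an explicit band around the plug-in estimator that covers all horizons simultaneously, uniformly over the roots. At horizons up to the sample size, its width is at most of the order of the local projection standard error. A sharper version of the band is optimal at every parameter value, up to a constant factor in the sample size.

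## 1. Introduction

An impulse response is a coefficient in a multistep prediction formula, so it can be estimated by either of the two standard forecasting methods. The plug-in method iterates a fitted vector autoregression (VAR). The direct method, called local projection in econometrics (Jordà [11]), regresses a future value on present and past ones. In applications the series are persistent and the horizons are long, and confidence intervals should therefore be valid uniformly in both the roots and the horizon. For work on this problem, see Wright [20], Mikusheva [13], Inoue and Kilian [10], Montiel Olea and Plagborg-Møller [14], Xu [21] and Guo, Wang and Xu [6]. To our knowledge, no procedure has been shown to combine uniform coverage with a length of the right order over all non-explosive VARs and all horizons. This paper settles the problem for VARs of fixed dimension and order.

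Let the $m$-dimensional observations $y_1,\ldots,y_n$ follow

$$y_t=\sum_{i=1}^pA_iy_{t-i}+\mu\mathbf d_t+\varepsilon_t=\Theta\mathbf x_t+\varepsilon_t. \tag{1.1}$$

Here $p\ge1$ is a known upper bound on the order, $\mathbf d_t=(1,t,\ldots,t^{d-1})'$ is absent if $d=0$, $A=(A_1,\ldots,A_p)$ and $\Theta=(A,\mu)$. The regressor $\mathbf x_t=(y_{t-1}',\ldots,y_{t-p}',\mathbf d_t')'$ has dimension $k=mp+d$. The initial values $y_0,\ldots,y_{1-p}$ are observed and non-random. Let $F$ be the $mp\times mp$ companion matrix of $A$ and $\varrho(A)$ its spectral radius. For a fixed $c\ge0$, the parameter space is

$$\mathcal A_n(c)=\{A:\varrho(A)\le1+c/n\}. \tag{1.2}$$

It contains every stationary, integrated, cointegrated and seasonally integrated model of order at most $p$. No bound is placed on the size of the coefficients.

The impulse response matrices are $B_0=I_m$ and $B_j=\sum_{i=1}^pA_iB_{j-i}$ for $j\ge1$, with $B_j=0$ for $j<0$. Given unit vectors $\mathbf e,\nu\in R^m$, the target is $\beta_h=\mathbf e'B_h\nu$. Put $\mathbf b_j=B_j'\mathbf e$ and

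$$\sigma_h^2=\sigma_h^2(\mathbf e)=\sum_{j=0}^{h-1}\|\mathbf b_j\|^2,\qquad \lambda_h=\sigma_h^{-2}\Big(\sum_{j=0}^{h-1}\|\mathbf b_j\|\Big)^2 .$$

Then $1\le\lambda_h\le h$, and we call $\lambda_h$ the effective horizon. Since $\mathbf d_{t+l}$ is a linear transform of $\mathbf d_t$, iterating (1.1) gives, for a non-random $\pi_h$,

$$\mathbf e'y_{t+h}=\mathbf b_h'y_t+\pi_h'\mathbf x_t+\eta_{t,h},\qquad \eta_{t,h}=\sum_{l=1}^h\mathbf b_{h-l}'\varepsilon_{t+l}. \tag{1.3}$$

The direct estimator is $\check\beta_h=\nu'\check{\mathbf b}_h$, where $\check{\mathbf b}_h$ is the least squares coefficient of $y_t$ in (1.3) over $1\le t\le N=n-h$. This regression has one lag more than prediction requires, as in Toda and Yamamoto [17]. Let $\check\eta_{t,h}$ be its residuals. Let $\check\varepsilon_t$ be the residuals of $y_t$ on $\mathbf x_t$ over the same range, and $\check\Sigma=N^{-1}\sum_{t\le N}\check\varepsilon_t\check\varepsilon_t'$. The usual heteroskedasticity-robust interval is

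$$\check C_h=[\check\beta_h-z_{1-\alpha/2}\check s_h,\ \check\beta_h+z_{1-\alpha/2}\check s_h],\qquad \check s_h^2=\frac1{N^2}\sum_{t=1}^N\check\eta_{t,h}^2(\nu'\check\Sigma^{-1}\check\varepsilon_t)^2, \tag{1.4}$$

where $z_{1-\alpha/2}$ is a standard normal quantile.

The closest earlier result is that of Montiel Olea and Plagborg-Møller [14], who proved that the coverage of (1.4) tends to $1-\alpha$ uniformly. Their theorem has three limitations.

1. The lag polynomial must be a uniformly stable polynomial times $I_m-\operatorname{diag}(\rho_1,\ldots,\rho_m)z$, with $\rho_i\in[-1,1]$. This excludes general cointegration, integration of order two and complex roots approaching the unit circle.
2. The uniform non-singularity of a scaled information matrix is imposed as a high-level condition, their Assumption 3.
3. In the presence of unit roots, $h/n$ must tend to zero. They observe that (1.4) fails otherwise, and that the available remedies are computationally very demanding or give very wide intervals.

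Their theory has been extended to infinite order by Xu [21] and to local misspecification by Guo, Wang and Xu [6], directions that we do not pursue. Holberg and Ditlevsen [7] obtained uniform approximations for cointegrated VARs under restrictions on the eigenvalues and the Jordan form.

Our approach comes from Ing, Lin and Yu [9], who compared plug-in and direct forecasts of a scalar autoregression with one unit root. They reduce both estimation errors to a normalized score multiplied by the inverse of a normalized information matrix. They then bound this inverse directly, although it has no non-random limit. They also show that accumulated prediction errors (APEs) give an observable measure of the estimation uncertainty. We use the first idea to justify (1.4), and the second to calibrate a new band.

The normalization in [9], like that of Chan and Wei [2], is built from a known factorization of the lag polynomial. The difficulty in making it uniform is already visible in

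$$y_t=\begin{pmatrix}1&\theta\\0&1\end{pmatrix}y_{t-1}+\varepsilon_t,\qquad y_0=0. \tag{1.5}$$

The first coordinate is integrated of order one if $\theta=0$ and of order two otherwise. Its sum of squares is of order $n^2+\theta^2n^4$, and the Jordan basis degenerates as $\theta\to0$. In larger systems many roots can merge in this way at different speeds. Our proofs therefore use no decomposition by roots.

Section 2 gives the uniform bound for the information matrix and shows that the radius in (1.2) cannot be enlarged. Section 3 removes the first two limitations above. Section 4 removes the third by means of a new band and establishes its optimality. The results of these three sections are proved in Appendices A, B and C, in that order.

## 2. Fisher information matrices with roots near the unit circle

The following condition is in force from here on. It allows conditional heteroskedasticity and requires neither stationarity nor a density.

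**(C1)** $\{\varepsilon_t,\mathcal F_t\}$ is a martingale difference sequence such that, for some $\delta_0>0$ and $M_0<\infty$,

$$E(\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1})\succeq\delta_0I_m\quad\text{a.s.},\qquad \sup_tE\|\varepsilon_t\|^8\le M_0 .$$

Here $\succeq$ is the positive semidefinite order. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm and $\|X\|_q=(E\|X\|^q)^{1/q}$.

Fix $0<a<1$. A *window* is a set $I\subset\{1,\ldots,n\}$ of at least $an$ consecutive integers. Define

$$V_I=\sum_{t\in I}\mathbf x_t\mathbf x_t',\qquad G_I=E(V_I),\qquad R_I=G_I^{-1/2}V_IG_I^{-1/2}.$$

An asymptotic statement holds *uniformly* if it holds along every sequence of the quantities allowed to vary. Unless restricted, these are $A\in\mathcal A_n(c)$, $\mu$, the initial values, $\mathbf e$, $\nu$ and the window. The law of the noise is fixed.

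Let $K_j=(B_j',\ldots,B_{j-p+1}',0)'$, a $k\times m$ matrix whose last $d$ rows vanish, and let

$$\Gamma_t=\sum_{j=0}^{t-1}K_jK_j'.$$

The next lemma contains all that we use about the roots.

**Lemma 2.1.** (i) *There are $C_0,\gamma>0$, depending only on $mp$ and $c$, such that for all $A\in\mathcal A_n(c)$ and $mp\le\ell\le t\le n$,*

$$\Gamma_t\preceq C_0(t/\ell)^{\gamma}\,\Gamma_\ell. \tag{2.1}$$

(ii) *If $\varrho(A)<1$, then for all $h\ge1$ and all $\mathbf e$,*

$$\lambda_h\le4mp\left\lceil\frac{\log(3mp)}{1-\varrho(A)}\right\rceil. \tag{2.2}$$

**Theorem 2.2.** *Assume (1.1) and (C1). For every $\delta>0$ there are $\kappa>0$ and $n_\delta$, depending only on $\delta,m,p,d,a,c,\delta_0$ and $M_0$, with the following property. For all $n\ge n_\delta$, all $A\in\mathcal A_n(c)$, all $\mu$, all initial values and all windows $I$, the matrix $G_I$ is non-singular and*

$$P(V_I\succeq\kappa G_I)\ge1-\delta. \tag{2.3}$$

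*In particular, $\|R_I^{-1}\|=\mathrm O_p(1)$ uniformly.*

**Corollary 2.3.** *Under the same assumptions, the least squares estimator $\hat\Theta_I$ computed from the window $I$ satisfies $\|(\hat\Theta_I-\Theta)G_I^{1/2}\|=\mathrm O_p(1)$ uniformly.*

By (2.3), any non-random scaling that keeps the expected information away from singularity does the same for the observed information. This is the kind of property postulated in Assumption 3 of [14]. The following example shows that $c$ cannot be allowed to grow with $n$.

**Example 1.** Let $m=2$, $p=1$, $d=0$, $y_0=0$ and $A=\rho I_2$ with $\rho=\rho_n>1$. Let the noise be i.i.d. $\mathcal N(0,I_2)$ and $I=\{1,\ldots,n\}$. Then

$$\mathbf x_t=\rho^{t-1}Z-\mathbf r_t,\qquad Z=\sum_{s\ge1}\rho^{-s}\varepsilon_s,\qquad \mathbf r_t=\sum_{s\ge t}\rho^{t-1-s}\varepsilon_s .$$

A unit vector orthogonal to $Z$ shows that $\lambda_{\min}(V_I)\le\sum_t\|\mathbf r_t\|^2$, which has mean $2n/(\rho^2-1)$. On the other hand, $G_I=(\rho^2-1)^{-1}\sum_{t=0}^{n-1}(\rho^{2t}-1)I_2$, and $\rho^{2t}-1\ge2t(\rho-1)$. Hence

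$$E\lambda_{\min}(R_I)\le\frac{2}{(n-1)(\rho_n-1)},$$

and (2.3) fails whenever $n(\rho_n-1)\to\infty$. This is the degeneracy of common explosive roots studied by Phillips and Magdalinos [15].

**Remark 1.** The proof of Theorem 2.2 combines a conditional small-ball estimate with a covering of the sphere. Arguments of this kind underlie the negative moment bounds of Findley and Wei [5] and those used in [9]. Blockwise versions are due to Simchowitz et al. [16] and Tu, Frostig and Soltanolkotabi [18]. Their bounds involve ratios of the matrices $\Gamma_t$, which they evaluate through a Jordan decomposition. Here (2.1) makes the constants independent of $A$, and an averaging argument avoids any upper bound on conditional moments. The extrapolation behind (2.1) is a familiar device for exponential sums; see, for example, Chen et al. [3].

## 3. Confidence intervals based on direct estimators

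The standard error in (1.4) ignores serial correlation. Its validity requires a further condition on the noise.

**(C2)** $\{\varepsilon_t\}$ is strictly stationary, $E(\varepsilon_t\mid\varepsilon_s,\ s>t)=0$, and the joint cumulants of $\{\varepsilon_t\otimes\varepsilon_t\}$ of orders two to four are absolutely summable.

Conditions (C1) and (C2) are implied by Assumptions 1 and 2 of [14]. They hold for all centered i.i.d. noise with eight moments and a non-singular covariance matrix. Write $\Sigma=E(\varepsilon_t\varepsilon_t')$.

**Theorem 3.1.** *Assume (1.1), (C1) and (C2), and let $0<r_n\to0$. Uniformly over $A\in\mathcal A_n(c)$, $\mu$, the initial values, $\mathbf e$, $\nu$ and the horizons satisfying*

$$1\le h\le(1-a)n,\qquad\lambda_h\le r_nn, \tag{3.1}$$

*we have*

$$\frac{\check\beta_h-\beta_h}{\check s_h}\ \xrightarrow{d}\ \mathcal N(0,1),\qquad \frac{N\check s_h^2}{\sigma_h^2}=\omega_h^2+\mathrm o_p(1). \tag{3.2}$$

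*Here $\omega_h^2=\sigma_h^{-2}E\{(\nu'\Sigma^{-1}\varepsilon_t)^2\eta_{t,h}^2\}$ is bounded away from zero and infinity.*

Since $\lambda_h\le h$, Theorem 3.1 and (2.2) give the following result.

**Corollary 3.2.** *Under the assumptions of Theorem 3.1, $P(\beta_h\in\check C_h)\to1-\alpha$ uniformly over each of the sets*

(i) $\varrho(A)\le1+c/n$ *and* $1\le h\le r_nn$;

(ii) $\varrho(A)\le1-1/(r_nn)$ *and* $1\le h\le(1-a)n$.

Thus, among horizons $h\le(1-a)n$, the interval (1.4) can fail only if $h$ is of order $n$ and some root lies within $\mathrm O(1/n)$ of the unit circle. It does fail for the random walk at such horizons [14].

**Example 2.** In (1.5), take $\mathbf e=(1,0)'$. Then $\sigma_h^2=\sum_{j<h}(1+j^2\theta^2)$. For $h=\mathrm o(n)$, the interval (1.4) has asymptotically exact coverage uniformly over all real $\theta$. Its length is of order $[\{h+\theta^2(h-1)^3\}/n]^{1/2}$, so it adapts to the order of integration without a pretest.

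**Remark 2.** The use of the absence of serial correlation in the scores $\varepsilon_t\eta_{t,h}$ follows [14]. The new step concerns the nuisance regressors. By Theorem 2.2, their effect on the studentized estimator is $\mathrm O_p\{(\lambda_h/n)^{1/2}\}$ for every configuration of roots; see (B.3).

## 4. New confidence bands

When $h$ is of order $n$ and there is a unit root, changing $A$ by $\mathrm O(1/n)$ can change $\beta_h$ by an amount comparable to itself. No linear approximation is then adequate. We instead map a confidence set for $\Theta$ into a band for the responses, a device used by Wright [20], among others. The set must have a bounded radius in the metric of the information matrix, because the radius enters the band exponentially. By Corollary 2.3 a bounded radius suffices, but that result does not supply a usable value. We obtain one from the data.

Condition (C2) is not needed in this section. In its place we assume that the process starts on its trend.

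**(C3)** $E(y_t)$, $t\ge1-p$, is a polynomial in $t$ of degree less than $d$. For $d=0$, this means that the initial values are zero.

Let $n_0=\lfloor n/2\rfloor$. Write $V_1$ and $V_2$ for the sums of $\mathbf x_t\mathbf x_t'$ over $t\le n_0$ and over $n_0<t\le n$, respectively.

**Step 1.** Fit (1.1) by least squares over $t\le n_0$, and let $\hat\Sigma_1$ be the residual covariance matrix. Fit it again over $n_0<t\le n$, obtaining $\hat\Theta$ and residuals $\hat\varepsilon_t$. Set

$$Q=V_1\otimes\hat\Sigma_1,\qquad \hat H=\sum_{t>n_0}\mathbf x_t\mathbf x_t'\otimes\hat\varepsilon_t\hat\varepsilon_t',\qquad \Lambda_n=\log\frac{\det(Q+\hat H)}{\det Q}+2\log\frac1\alpha. \tag{4.1}$$

**Step 2.** With $S(\Theta^*)=\sum_{t>n_0}\mathbf x_t\otimes(y_t-\Theta^*\mathbf x_t)$, define

$$\mathcal E_n=\{\Theta^*:S(\Theta^*)'(Q+\hat H)^{-1}S(\Theta^*)\le\Lambda_n\} \tag{4.2}$$

and $\hat\tau^2=\Lambda_n\,\lambda_{\max}\{(V_2^{-1}\otimes I_m)(Q+\hat H)\}$.

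**Step 3.** Compute the plug-in estimates $\hat B_j$ and $\hat K_j$ from $\hat\Theta$, and define recursively

$$\hat\kappa_j=\hat\tau\|V_2^{-1/2}\hat K_j\|,\qquad \hat g_j=\hat\kappa_j+\sum_{i=0}^{j-1}\hat\kappa_{j-1-i}\,\hat g_i,\qquad \hat w_h(\mathbf e)=\sum_{j=0}^{h-1}\|\hat B_{h-1-j}'\mathbf e\|\,\hat g_j. \tag{4.3}$$

The band is $\mathbf e'\hat B_h\nu\pm\hat w_h(\mathbf e)$, $h\ge1$.

If $Q$ or $V_2$ is singular, we take $\mathcal E_n$ to be the whole space and $\hat w_h=\infty$. The procedure involves no grid, simulation or numerical optimization, and it does not use $c$.

**Remark 3.** The log-determinant in (4.1) is a heteroskedasticity-robust version of $m\log\{\det(V_1+V_2)/\det V_1\}$. The logarithm of the determinant of the information matrix governs the part of the APE that is due to estimation (Wei [19]). In [9], that part grows like $\log n$, with the same constant as the $1/n$ term of the mean squared prediction error. This suggests that an accumulation over the second half of the sample stays bounded while still reflecting the unknown roots. Starting an APE at a fraction of the sample was proposed by Ing [8] for order selection. The form of (4.2) comes from the method of mixtures of de la Peña, Klass and Lai [4] and Abbasi-Yadkori, Pál and Szepesvári [1]. With a fixed matrix in place of $Q$, as in [1], $\Lambda_n$ would diverge.

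**Theorem 4.1.** *Assume (1.1), (C1) and (C3). The following statements hold uniformly.*

(i) *We have $\liminf_nP(\Theta\in\mathcal E_n)\ge1-\alpha$, and*

$$\liminf_{n\to\infty}P\big\{|\mathbf e'(B_h-\hat B_h)\nu|\le\hat w_h(\mathbf e)\text{ for all }h\ge1\text{ and all unit }\mathbf e,\nu\big\}\ge1-\alpha. \tag{4.4}$$

(ii) *The half-widths satisfy*

$$\max_{1\le h\le n}\ \sup_{\|\mathbf e\|=1}\frac{\sqrt n\,\hat w_h(\mathbf e)}{\sigma_h(\mathbf e)}=\mathrm O_p(1). \tag{4.5}$$

By (3.2), $\sigma_h/\sqrt n$ is the order of the direct standard error. Simultaneous coverage, including the horizons at which (1.4) fails, therefore costs only a factor that is bounded in probability. The band can also be much narrower than (1.4).

**Example 3.** Let $m=p=1$, $d=0$ and $\hat\delta=\hat\tau V_2^{-1/2}$. Solving (4.3) gives $\hat w_h=(|\hat A|+\hat\delta)^h-|\hat A|^h$. For the random walk and $h\le n$ this is $\mathrm O_p(h/n)$, whereas $\sigma_h/\sqrt n=(h/n)^{1/2}$.

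The rate in (4.5) nevertheless cannot be improved uniformly. Let the noise be i.i.d. Gaussian, $2\le h\le n$ and $0<\iota<1$. Take $A=1-1/h$ and $A^*=A+\iota(nh)^{-1/2}\le1$. The Kullback–Leibler divergence between the two laws of the sample is at most $\iota^2/2$. The two responses differ by at least $hA^{h-1}(A^*-A)\ge\iota\sigma_h/(3\sqrt n)$. By Pinsker's inequality, an interval with coverage $1-\alpha$ under both laws is at least this long with $P_A$-probability at least $1-2\alpha-\iota/2$.

A stronger form of optimality holds if $\mathcal E_n$ is projected exactly. Let $\mathcal I_h$ be the smallest closed interval containing $\beta_h(A^*)$ for all $(A^*,\mu^*)\in\mathcal E_n$ with $A^*\in\mathcal A_n(c)$. These intervals lie inside the band, by (C.5) below. By Theorem 4.1(i), they also cover all the responses simultaneously.

**Theorem 4.2.** *Assume (1.1) with $d=0$, zero initial values and i.i.d. $\mathcal N(0,\Sigma)$ noise, where $\Sigma$ is non-singular. For every $\delta>0$ there is $r\in(0,1)$ such that the following holds for all large $n$ and all $h\ge1$, $\mathbf e$ and $\nu$. If $\mathcal J$ is any interval computed from $y_1,\ldots,y_{\lfloor rn\rfloor}$ with $\inf_{A\in\mathcal A_n(c)}P_A(\beta_h\in\mathcal J)\ge1-\alpha$, then*

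$$\inf_{A\in\mathcal A_n(c)}P_A(\mathcal I_h\subset\mathcal J)\ge1-2\alpha-\delta. \tag{4.6}$$

The competitor $\mathcal J$ may know $\Sigma$ and may be designed for a single horizon and a single parameter value. It still cannot gain more than a constant factor in the sample size.

**Remark 4.** Unlike Corollary 3.2, Theorem 4.1 gives conservative coverage. The constants in (4.5) and (4.6) depend on $m$ and $p$ and may be unfavorable, and we make no claim about finite-sample performance. If only one horizon is of interest, one may use (1.4) for $h\le n/\log n$ and the band otherwise. Under (C1)–(C3), this rule is uniformly valid at every horizon and asymptotically exact in the first range.

## Appendix A

Throughout the appendices, $C$ and $c_1,c_2,c_3$ denote positive constants that do not depend on $n$ or on the quantities over which uniformity is claimed. In this appendix they depend only on $m,p,d,a,c,\delta_0$ and $M_0$. Put $D=mp$ and $J=(I_m,0,\ldots,0)'$, so that the first $D$ rows of $K_j$ form $F^jJ$.

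**Proof of Lemma 2.1.** Fix $\mathbf v\in R^k$ and put $\mathbf g_j=K_j'\mathbf v$. For an integer $s\ge1$, write the characteristic polynomial of $F^s$ as $z^D-\sum_{i=1}^D\phi_iz^{D-i}$. Its roots have modulus at most $\varrho^s$, where $\varrho=\varrho(A)$. The Cayley–Hamilton theorem gives

$$\mathbf g_j=\sum_{i=1}^D\phi_i\,\mathbf g_{j-is}\quad(j\ge Ds),\qquad \sum_{i=1}^D|\phi_i|\le(1+\varrho^s)^D-1. \tag{A.1}$$

For (i), let $D\le u\le n$ and $s=\lfloor u/D\rfloor$. Then $s\ge u/(2D)$ and $\varrho^s\le\exp(c)$. If $u\le j<u+s$, every index $j-is$ in (A.1) lies in $[0,u)$. By Minkowski's inequality,

$$\sum_{j=u}^{u+s-1}\|\mathbf g_j\|^2\le\{1+\exp(c)\}^{2D}\,\mathbf v'\Gamma_u\mathbf v .$$

Thus $\Gamma_{u+s}\preceq C_0\Gamma_u$, with $C_0=1+\{1+\exp(c)\}^{2D}$. Starting from $u=\ell$, at most $1+\log(t/\ell)/\log\{1+1/(2D)\}$ such steps are needed to reach or pass $t$. This proves (2.1) with $\gamma=\log C_0/\log\{1+1/(2D)\}$.

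For (ii), take $\mathbf v=(\mathbf e',0)'$, so that $\mathbf g_j=\mathbf b_j$, and take $s=\lceil\log(3D)/(1-\varrho)\rceil$. Then $\varrho^s\le1/(3D)$ and $\sum|\phi_i|\le\exp(1/3)-1<1/2$. By (A.1),

$$\sum_{Ds\le j<h}\|\mathbf b_j\|\le\frac12\sum_{j<h}\|\mathbf b_j\|.$$

Hence $\sum_{j<h}\|\mathbf b_j\|\le2\sum_{j<\min(h,Ds)}\|\mathbf b_j\|\le2(Ds)^{1/2}\sigma_h$, which is (2.2). $\square$

Write

$$\mathbf x_t=\mathbf m_t+\tilde{\mathbf x}_t,\qquad \mathbf m_t=E(\mathbf x_t),\qquad \tilde{\mathbf x}_t=\sum_{i=1}^{t-1}K_{t-1-i}\varepsilon_i .$$

Let $\tilde V_I=\sum_{t\in I}\tilde{\mathbf x}_t\tilde{\mathbf x}_t'$ and $\tilde G_I=E(\tilde V_I)$, so that $G_I=\sum_{t\in I}\mathbf m_t\mathbf m_t'+\tilde G_I$. For non-random vectors $\mathbf c_i$, condition (C1) and the inequalities of Burkholder and Minkowski give

$$\delta_0\sum_i\|\mathbf c_i\|^2\le\Big\|\sum_i\mathbf c_i'\varepsilon_i\Big\|_2^2\le\Big\|\sum_i\mathbf c_i'\varepsilon_i\Big\|_8^2\le C\sum_i\|\mathbf c_i\|^2. \tag{A.2}$$

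**Lemma A.1.** *Assume (1.1) and (C1), and let $A\in\mathcal A_n(c)$. For $n\ge C$ and every window $I$, $G_I$ is non-singular and*

$$C^{-1}n\Gamma_n\preceq\tilde G_I\preceq Cn\Gamma_n. \tag{A.3}$$

*Moreover, $\mathbf z_t=G_I^{-1/2}\mathbf x_t$ satisfies*

$$\|\mathbf z_t\|_8^2\le CE\|\mathbf z_t\|^2,\qquad \sum_{t\in I}\|\mathbf z_t\|_8^2\le C,\qquad \sup_{l\ge0}E\Big\|\sum_{t\in I}\mathbf z_t\varepsilon_{t+l}'\Big\|_F^2\le C. \tag{A.4}$$

**Proof.** By (A.2), $\delta_0\Gamma_{t-1}\preceq E(\tilde{\mathbf x}_t\tilde{\mathbf x}_t')\preceq C\Gamma_{t-1}$. For large $n$, at least $an/3$ elements of $I$ satisfy $t-1\ge an/3\ge D$. Hence (2.1) yields (A.3).

Suppose that $\mathbf v'G_I\mathbf v=0$. Then $\mathbf v'\Gamma_n\mathbf v=0$. The first $D$ rows of $(K_0,\ldots,K_{p-1})$ form a block triangular matrix with identity blocks on the diagonal, so the first $D$ coordinates of $\mathbf v$ vanish. Consequently $\mathbf v'\mathbf x_t$ is a polynomial of degree less than $d$ that vanishes on $I$, and $\mathbf v=0$.

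By (A.2), $\|\mathbf v'\mathbf x_t\|_8\le C\|\mathbf v'\mathbf x_t\|_2$ for every $\mathbf v$. Applying this to the coordinates of $\mathbf z_t$ gives the first bound in (A.4). The second follows because $\sum_IE\|\mathbf z_t\|^2=k$. For fixed $l$, the matrices $\mathbf z_t\varepsilon_{t+l}'$ are martingale differences in $t$. The expectation in the third bound therefore equals $\sum_IE(\|\mathbf z_t\|^2\|\varepsilon_{t+l}\|^2)$, which is at most $C\sum_I\|\mathbf z_t\|_4^2$. $\square$

**Lemma A.2.** *Under the same assumptions, let $s\ge0$, $\ell\ge2D$ and $s+\ell\le n$. Write $E_s$ and $P_s$ for conditioning on $\mathcal F_s$, and put $\chi=\ell^{-1}\sum_{i=s+1}^{s+\ell}E_s\|\varepsilon_i\|^4$. For every non-random $\mathbf v$,*

$$P_s\Big\{\sum_{t=s+1}^{s+\ell}(\mathbf v'\mathbf x_t)^2\ge c_1\ell\,\mathbf v'\Gamma_\ell\mathbf v\Big\}\ge\frac{c_2}{1+\chi}. \tag{A.5}$$

**Proof.** Let $Z$ be the sum in (A.5). Put $\mathbf g_j=K_j'\mathbf v$ and $b=\mathbf v'\Gamma_\ell\mathbf v$. We may assume that $b>0$. Write $\mathbf v'\mathbf x_t=q_t+u_t$, where $q_t$ is $\mathcal F_s$-measurable and $u_t=\sum_{i=s+1}^{t-1}\mathbf g_{t-1-i}'\varepsilon_i$. By (C1), and by (2.1) applied to the indices $j\ge\lfloor\ell/2\rfloor$,

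$$E_sZ\ge\sum_tq_t^2+\delta_0\sum_{j=0}^{\ell-1}\mathbf v'\Gamma_j\mathbf v\ge\sum_tq_t^2+2c_1\ell b .$$

The conditional Burkholder inequality and the Cauchy–Schwarz inequality give

$$E_su_t^4\le Cb\sum_{i=s+1}^{t-1}\|\mathbf g_{t-1-i}\|^2E_s\|\varepsilon_i\|^4 .$$

Summing over $t$, we obtain $\sum_tE_su_t^4\le Cb^2\ell\chi$. Therefore

$$E_sZ^2\le8\Big(\sum_tq_t^2\Big)^2+8\ell\sum_tE_su_t^4\le C(1+\chi)(E_sZ)^2 .$$

The Paley–Zygmund inequality, $P_s(Z\ge E_sZ/2)\ge(E_sZ)^2/(4E_sZ^2)$, now gives (A.5). $\square$

**Proof of Theorem 2.2.** Let $0<\delta<1$, and let $L$ be an integer to be chosen. Take $L$ disjoint consecutive blocks in $I$, each of length $\ell=\lfloor|I|/L\rfloor$. Once $L$ is fixed, $\ell\ge\max\{2D,an/(2L)\}$ for large $n$. Let $\chi_1,\ldots,\chi_L$ be the variables of Lemma A.2 for these blocks. Each has mean at most $M_1=M_0^{1/2}$. Define the event

$$\Omega=\Big\{\frac1L\sum_{i=1}^L\chi_i\le\frac{M_1}\delta\Big\}\cap\Big\{V_I\preceq\frac k\delta G_I\Big\}\cap\Big\{\tilde V_I\preceq\frac k\delta\tilde G_I\Big\}.$$

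Apply Markov's inequality to the average, to $\operatorname{tr}(G_I^{-1}V_I)$, and to the corresponding trace for $\tilde V_I$ on the range of $\tilde G_I$. This gives $P(\Omega)\ge1-3\delta$. Set

$$\mathcal S=\{\mathbf v:\mathbf v'G_I\mathbf v=1\},\qquad \mathcal S_1=\{\mathbf v\in\mathcal S:\mathbf v'\tilde G_I\mathbf v\ge\delta/(8k)\}.$$

If $\mathbf v\in\mathcal S\setminus\mathcal S_1$, then $\sum_I(\mathbf v'\mathbf m_t)^2\ge7/8$, and $\mathbf v'\tilde V_I\mathbf v\le1/8$ on $\Omega$. Hence, on $\Omega$,

$$\mathbf v'V_I\mathbf v\ge\frac12\sum_{t\in I}(\mathbf v'\mathbf m_t)^2-\mathbf v'\tilde V_I\mathbf v\ge\frac14 . \tag{A.6}$$

Now fix $\mathbf v\in\mathcal S_1$. By (2.1) and (A.3), there is $c_3\le1/4$ such that

$$c_1\ell\,\mathbf v'\Gamma_\ell\mathbf v\ge4\kappa,\qquad\text{where }\kappa=c_3\delta L^{-1-\gamma}.$$

Let $Y_i$ be the indicator that the event in (A.5) fails for block $i$, and let $p_i=c_2/(1+\chi_i)$. The variable $p_i$ is known at the start of block $i$, and $Y_i$ is known at its end. Since $(1-p_i)\exp(p_i)\le1$, successive conditioning gives $E\{\prod_iY_i\exp(p_i)\}\le1$. On $\Omega$, Jensen's inequality gives $\sum_ip_i\ge c_2L/(1+M_1/\delta)$. If $\mathbf v'V_I\mathbf v<4\kappa$, then every $Y_i$ equals one. It follows that

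$$P(\{\mathbf v'V_I\mathbf v<4\kappa\}\cap\Omega)\le\exp\{-c_2L/(1+M_1/\delta)\}. \tag{A.7}$$

Let $\iota=(\kappa\delta/k)^{1/2}$. In the norm $\|G_I^{1/2}\cdot\|$, the set $\mathcal S_1$ has an $\iota$-net, contained in $\mathcal S_1$, with at most $(3/\iota)^k$ points. Suppose that $\Omega$ occurs and that $\mathbf v'V_I\mathbf v\ge4\kappa$ at every point of the net. Then, for all $\mathbf v\in\mathcal S_1$,

$$\|V_I^{1/2}\mathbf v\|\ge2\kappa^{1/2}-(k/\delta)^{1/2}\iota=\kappa^{1/2}.$$

Together with (A.6) and (A.7), this shows that

$$P(V_I\not\succeq\kappa G_I)\le3\delta+(3/\iota)^k\exp\{-c_2L/(1+M_1/\delta)\}.$$

For fixed $\delta$, the factor $(3/\iota)^k$ grows only polynomially in $L$. Choose $L$ so that the last term is at most $\delta$, and replace $\delta$ by $\delta/4$. $\square$

**Proof of Corollary 2.3.** We have $(\hat\Theta_I-\Theta)G_I^{1/2}=(\sum_I\varepsilon_t\mathbf z_t')R_I^{-1}$. Apply (A.4) and Theorem 2.2. $\square$

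## Appendix B

We argue along an arbitrary sequence satisfying (3.1), with the window $I=\{1,\ldots,N\}$. Sums over $t$ run over this window. Put

$$\mathbf c_l=\mathbf b_{h-l}/\sigma_h,\qquad \xi_t=\eta_{t,h}/\sigma_h=\sum_{l=1}^h\mathbf c_l'\varepsilon_{t+l},\qquad \psi_t=\nu'\Sigma^{-1}\varepsilon_t .$$

Then $\sum_l\|\mathbf c_l\|^2=1$ and $\sum_l\|\mathbf c_l\|=\lambda_h^{1/2}$. By (A.2), $\|\xi_t\|_8\le C$.

**Lemma B.1.** *Under the assumptions of Theorem 3.1, $C^{-1}\le\omega_h^2\le C$, and*

$$\frac1N\sum_t\psi_t^2\xi_t^2=\omega_h^2+\mathrm o_p(1),\qquad \frac1{\omega_h\sqrt N}\sum_t\psi_t\xi_t\xrightarrow{d}\mathcal N(0,1). \tag{B.1}$$

**Proof.** With $\xi_{t,l}=\sum_{1\le i<l}\mathbf c_i'\varepsilon_{t+i}$, we have

$$\psi_t^2\xi_t^2=\sum_{l=1}^h\psi_t^2(\mathbf c_l'\varepsilon_{t+l})^2+2\sum_{l=1}^h\psi_t^2\,\xi_{t,l}\,\mathbf c_l'\varepsilon_{t+l}. \tag{B.2}$$

For fixed $l$, the terms $\psi_t^2\xi_{t,l}\mathbf c_l'\varepsilon_{t+l}$ are martingale differences with respect to $\mathcal F_{t+l}$. By Hölder's inequality and (A.2), their $L^2$ norms are at most $C\|\mathbf c_l\|$. The average over $t$ of the second sum in (B.2) thus has mean zero and $L^2$ norm at most $C(\lambda_h/N)^{1/2}$, which tends to zero. Taking expectations in (B.2) and using (C1) gives $\delta_0\nu'\Sigma^{-1}\nu\le\omega_h^2\le C$.

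To treat the first sum, let $X_t$ and $Y_t$ be any two entries of $\varepsilon_t\varepsilon_t'-\Sigma$. Then

$$\operatorname{cov}(X_0Y_l,X_sY_{s+l})=E(X_0X_s)E(Y_0Y_s)+E(X_0Y_{s+l})E(Y_lX_s)+\operatorname{cum}(X_0,Y_l,X_s,Y_{s+l}).$$

By (C2), the absolute values of these covariances have a sum over $s$ that is bounded uniformly in $l$. Hence $N^{-1}\sum_tX_tY_{t+l}$ has variance at most $C/N$. The same holds for the averages of $X_t$ and of $Y_{t+l}$. Consequently $N^{-1}\sum_t\psi_t^2(\mathbf c_l'\varepsilon_{t+l})^2$ has standard deviation at most $C\|\mathbf c_l\|^2N^{-1/2}$. Summing over $l$ proves the first part of (B.1).

For the second part we use Theorem 2.3 of McLeish [12]. It implies that if a martingale difference array satisfies $E\max_iX_{N,i}^2\to0$ and $\sum_iX_{N,i}^2\to1$ in probability, then $\sum_iX_{N,i}$ is asymptotically standard normal. By (C2), the variables $\psi_t\xi_t/(\omega_h\sqrt N)$, taken in the order $t=N,\ldots,1$, are martingale differences for the $\sigma$-fields $\sigma(\varepsilon_s:s\ge t)$. Their fourth moments sum to $\mathrm O(1/N)$, which gives the first condition. The second condition has just been proved. $\square$

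**Proof of Theorem 3.1.** Let $U=(\hat\Theta_I-\Theta)G_I^{1/2}$, so that $\check\varepsilon_t=\varepsilon_t-U\mathbf z_t$. By Theorem 2.2, Corollary 2.3 and $E\operatorname{tr}R_I=k$, the matrices $U$, $R_I$ and $R_I^{-1}$ are $\mathrm O_p(1)$. Hence

$$\check\Sigma=N^{-1}\sum_t\varepsilon_t\varepsilon_t'-N^{-1}UR_IU'=\Sigma+\mathrm o_p(1).$$

The sum $T=\sum_t\mathbf z_t\xi_t$ is not a martingale transform. However, it equals $\sum_l(\sum_t\mathbf z_t\varepsilon_{t+l}')\mathbf c_l$, so (A.4) gives $\|T\|_2\le C\lambda_h^{1/2}$. Partitioned regression in (1.3) yields

$$\frac{\sqrt N(\check{\mathbf b}_h-\mathbf b_h)}{\sigma_h}=\check\Sigma^{-1}\frac{\sum_t\varepsilon_t\xi_t-UT}{\sqrt N}=\check\Sigma^{-1}\frac{\sum_t\varepsilon_t\xi_t}{\sqrt N}+\mathrm O_p\Big\{\Big(\frac{\lambda_h}{n}\Big)^{1/2}\Big\}. \tag{B.3}$$

The vectors $\varepsilon_t\xi_t$ are centered and uncorrelated, with bounded second moments. Thus (B.3) is $\mathrm O_p(1)$, and

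$$\sqrt N(\check\beta_h-\beta_h)/\sigma_h=N^{-1/2}\sum_t\psi_t\xi_t+\mathrm o_p(1). \tag{B.4}$$

It remains to treat the standard error. Put $\check\xi_t=\check\eta_{t,h}/\sigma_h$. Since $\sum_t\check\varepsilon_t\mathbf z_t'=0$,

$$\xi_t-\check\xi_t=\check\varepsilon_t'(\check{\mathbf b}_h-\mathbf b_h)/\sigma_h+\mathbf z_t'R_I^{-1}T .$$

Also, $\check\xi_t\check\varepsilon_t-\xi_t\varepsilon_t=(\check\xi_t-\xi_t)\check\varepsilon_t-\xi_tU\mathbf z_t$. Therefore

$$\begin{aligned}\sum_t\|\check\xi_t\check\varepsilon_t-\xi_t\varepsilon_t\|^2\le{}&\mathrm O_p(N^{-1})\sum_t\|\check\varepsilon_t\|^4+\mathrm O_p(\lambda_h)\sum_t\|\mathbf z_t\|^2\|\check\varepsilon_t\|^2\\&+\mathrm O_p(1)\sum_t\xi_t^2\|\mathbf z_t\|^2 .\end{aligned} \tag{B.5}$$

By (A.4), the sums $\sum_t\|\mathbf z_t\|^2\|\varepsilon_t\|^2$ and $\sum_t\xi_t^2\|\mathbf z_t\|^2$ have bounded means. In addition, $\sum_t\|\mathbf z_t\|^4\le(\operatorname{tr}R_I)^2=\mathrm O_p(1)$. The three sums on the right of (B.5) are thus $\mathrm O_p(N)$, $\mathrm O_p(1)$ and $\mathrm O_p(1)$. Hence (B.5) is $\mathrm O_p(\lambda_h)=\mathrm o_p(N)$.

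Since $N^{-1}\sum_t\|\xi_t\varepsilon_t\|^2=\mathrm O_p(1)$ and $\check\Sigma=\Sigma+\mathrm o_p(1)$, we conclude that

$$N\check s_h^2/\sigma_h^2=N^{-1}\sum_t\psi_t^2\xi_t^2+\mathrm o_p(1).$$

This, (B.4) and Lemma B.1 prove (3.2). $\square$

## Appendix C

We apply Appendix A with $a=1/3$. Let $G=E(V_1+V_2)$, $\mathbf z_t=G^{-1/2}\mathbf x_t$ and $R_i=G^{-1/2}V_iG^{-1/2}$ for $i=1,2$. Put $\zeta_t=\mathbf z_t\otimes\varepsilon_t$ and

$$\bar S=\sum_{t>n_0}\zeta_t,\qquad H=\sum_{t>n_0}\zeta_t\zeta_t',\qquad \bar H=\sum_{t>n_0}\mathbf z_t\mathbf z_t'\otimes\hat\varepsilon_t\hat\varepsilon_t',\qquad \bar Q=R_1\otimes\hat\Sigma_1 .$$

The values of $\Lambda_n$, $\hat\tau$ and $S(\Theta)'(Q+\hat H)^{-1}S(\Theta)$ do not change if $S(\Theta),Q,\hat H,V_2$ are replaced by $\bar S,\bar Q,\bar H,R_2$.

**Lemma C.1.** *Under the assumptions of Theorem 4.1, $\max_{t\le n}\|\mathbf z_t\|_8^2\le C/n$ for large $n$. Uniformly, $\bar H-H=\mathrm o_p(1)$, and all of*

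$$R_i,\quad R_i^{-1},\quad \bar S,\quad H,\quad \bar Q,\quad \bar Q^{-1},\quad \hat\tau,\quad \vartheta:=\|(\hat\Theta-\Theta)V_2^{1/2}\|_F$$

*are $\mathrm O_p(1)$.*

**Proof.** Let $I$ be either half of the sample. For large $n$, every polynomial $f$ of degree less than $d$ satisfies $\max_{1\le t\le n}f^2(t)\le Cn^{-1}\sum_If^2(t)$. Indeed, the averaged Gram matrix of $1,t/n,\ldots,(t/n)^{d-1}$ over $I$ has a positive definite limit. By (C3), this applies to $f(t)=\mathbf v'\mathbf m_t$. Together with (A.3), it gives

$$E(\mathbf x_t\mathbf x_t')\preceq Cn^{-1}G_I\quad(t\le n),\qquad\text{and hence}\qquad G_I\preceq G\preceq CG_I. \tag{C.1}$$

The bound on $\|\mathbf z_t\|_8$ follows from (C.1) and (A.4). The claims about $R_i$, $R_i^{-1}$ and $\vartheta$ follow from (C.1), Theorem 2.2 and Corollary 2.3. Moreover, $E\|\bar S\|^2=E\operatorname{tr}H\le C$.

By Corollary 2.3, $\hat\Sigma_1=n_0^{-1}\sum_{t\le n_0}\varepsilon_t\varepsilon_t'+\mathrm O_p(1/n)$. This average is $\mathrm O_p(1)$, and it differs by a martingale average of size $\mathrm O_p(n^{-1/2})$ from

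$$n_0^{-1}\sum_{t\le n_0}E(\varepsilon_t\varepsilon_t'\mid\mathcal F_{t-1})\succeq\delta_0I_m .$$

Thus $\bar Q$ and $\bar Q^{-1}$ are $\mathrm O_p(1)$. Finally,

$$\sum_{t>n_0}\|\mathbf z_t\otimes\hat\varepsilon_t-\zeta_t\|^2\le\|(\hat\Theta-\Theta)G^{1/2}\|^2\sum_{t>n_0}\|\mathbf z_t\|^4=\mathrm O_p(1/n).$$

Hence $\bar H-H=\mathrm o_p(1)$, and consequently $\Lambda_n$ and $\hat\tau$ are $\mathrm O_p(1)$. $\square$

**Lemma C.2.** *Let $u_j,q_j,\kappa_j\ge0$ satisfy $u_j\le q_j+\sum_{i<j}\kappa_{j-1-i}u_i$ for $0\le j<n$. If $n\sum_{j<n}\kappa_j^2\le M$, where $M>0$, then*

$$\sum_{j<h}u_j^2\le4\exp(4M)\sum_{j<h}q_j^2,\qquad1\le h\le n .$$

**Proof.** Let $x=\exp(-2M/n)$. Then $\sum_{j\ge1}x^{2j}\le n/(4M)$, so $\sum_{j<n}\kappa_jx^{j+1}\le1/2$ by the Cauchy–Schwarz inequality. We have

$$x^ju_j\le q_j+\sum_{i<j}(\kappa_{j-1-i}x^{j-i})(x^iu_i).$$

Young's convolution inequality on $0\le j<h$ gives $\sum_{j<h}x^{2j}u_j^2\le4\sum_{j<h}q_j^2$. Since $x^{2j}\ge\exp(-4M)$, the result follows. $\square$

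**Proof of Theorem 4.1.** We begin with the coverage of $\mathcal E_n$. The function $f(x)=\exp(x-x^2/2)$ has $f(0)=f'(0)=1$, $f''(0)=0$ and $\sup|f'''|<6$. Hence $f(x)\le1+x+|x|^3$ for all real $x$. For $\mathbf u\in R^{mk}$, it follows that

$$E\{f(\mathbf u'\zeta_t)\mid\mathcal F_{t-1}\}\le\exp\{\|\mathbf u\|^3E(\|\zeta_t\|^3\mid\mathcal F_{t-1})\}.$$

Put $\Xi=\sum_{t>n_0}E(\|\zeta_t\|^3\mid\mathcal F_{t-1})$. Lemma C.1 gives $E(\Xi)\le Cn^{-1/2}$, and successive conditioning gives

$$E\{\exp(\mathbf u'\bar S-\mathbf u'H\mathbf u/2-\|\mathbf u\|^3\Xi)\mid\mathcal F_{n_0}\}\le1. \tag{C.2}$$

Let $\Psi(\bar S,H,\bar Q,\Xi)$ be the integral of the exponential in (C.2) over $\mathbf u$, with respect to the law $\mathcal N(0,\bar Q^{-1})$. Set $\Psi=0$ if $\bar Q$ is singular, an event whose probability tends to zero. Because $\bar Q$ is $\mathcal F_{n_0}$-measurable, (C.2) and Tonelli's theorem give $E(\Psi)\le1$.

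By dominated convergence, $\Psi$ is continuous on the set where $H\succeq0$, $\bar Q$ is positive definite and $\Xi\ge0$. By Lemma C.1, its arguments stay in a compact subset of this set with probability arbitrarily close to one. Therefore

$$\Psi(\bar S,H,\bar Q,\Xi)+\mathrm o_p(1)=\Psi(\bar S,\bar H,\bar Q,0)=\Big\{\frac{\det\bar Q}{\det(\bar Q+\bar H)}\Big\}^{1/2}\exp\Big\{\frac12\bar S'(\bar Q+\bar H)^{-1}\bar S\Big\}.$$

If $\Theta\notin\mathcal E_n$, the right-hand side exceeds $1/\alpha$. Markov's inequality now gives $\limsup_nP(\Theta\notin\mathcal E_n)\le\alpha$.

Next we pass from $\mathcal E_n$ to the band. Let $\Theta^*\in\mathcal E_n$ and $\Delta=\Theta^*-\hat\Theta$. The normal equations give $S(\Theta^*)=-\operatorname{vec}(\Delta V_2)$, so

$$\|\Delta V_2^{1/2}\|_F^2=S(\Theta^*)'(V_2^{-1}\otimes I_m)S(\Theta^*)\le\hat\tau^2. \tag{C.3}$$

In particular, $\|\Delta\hat K_j\|\le\hat\kappa_j$. The companion matrices satisfy $F^*-\hat F=J(A^*-\hat A)$. Telescoping the difference of their $h$th powers gives a matrix form of the plug-in error identity (A.9) of [9]:

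$$K_h^*-\hat K_h=\sum_{j<h}\hat K_{h-1-j}\Delta K_j^*,\qquad B_h^*-\hat B_h=\sum_{j<h}\hat B_{h-1-j}\Delta K_j^*. \tag{C.4}$$

These identities hold for any pair of coefficient matrices. Multiplying the first by $\Delta$ and using induction, we get $\|\Delta K_j^*\|\le\hat g_j$ for all $j$. The second then gives

$$|\mathbf e'(B_h^*-\hat B_h)\nu|\le\hat w_h(\mathbf e)\qquad\text{for all }h,\ \mathbf e,\ \nu\text{ and all }\Theta^*\in\mathcal E_n. \tag{C.5}$$

This proves (i).

For (ii), put $f_j=\|V_2^{-1/2}K_j\|$ and $\hat f_j=\|V_2^{-1/2}\hat K_j\|$. By (A.3) and Lemma C.1,

$$n\sum_{j<n}f_j^2\le n\operatorname{tr}(V_2^{-1}\Gamma_n)\le C\|R_2^{-1}\|=\mathrm O_p(1).$$

Apply (C.4) to the pair $\Theta,\hat\Theta$, once in each order. This gives

$$\hat f_j\le f_j+\sum_{i<j}\vartheta f_{j-1-i}\,\hat f_i,\qquad \|\hat B_j'\mathbf e\|\le\|B_j'\mathbf e\|+\sum_{i<j}\vartheta f_{j-1-i}\,\|\hat B_i'\mathbf e\| .$$

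By Lemma C.2 with $\kappa_j=\vartheta f_j$,

$$n\sum_{j<n}\hat f_j^2=\mathrm O_p(1),\qquad \sum_{j<h}\|\hat B_j'\mathbf e\|^2\le\mathrm O_p(1)\,\sigma_h^2(\mathbf e),$$

where the last $\mathrm O_p(1)$ factor depends on neither $h\le n$ nor $\mathbf e$. Since $\hat\kappa_j=\hat\tau\hat f_j$, a further application of Lemma C.2, to (4.3), gives $n\sum_{j<n}\hat g_j^2=\mathrm O_p(1)$. The Cauchy–Schwarz inequality in the definition of $\hat w_h(\mathbf e)$ now yields (4.5). $\square$

**Proof of Theorem 4.2.** Here $\Theta=A$. By (C.3) and Lemma C.1, uniformly,

$$\sup_{A^*\in\mathcal E_n}\|(A^*-A)G^{1/2}\|_F\le(\hat\tau+\vartheta)\|R_2^{-1}\|^{1/2}=\mathrm O_p(1).$$

Hence there is $M$ such that, for all large $n$ and all $A\in\mathcal A_n(c)$,

$$P_A(\mathcal E_n\subset\mathcal B)\ge1-\delta/2,\qquad\text{where }\mathcal B=\{A^*:\|(A^*-A)G^{1/2}\|_F\le M\}. \tag{C.6}$$

The set $\mathcal B\cap\mathcal A_n(c)$ is non-random, non-empty and compact. Let $A^-$ and $A^+$ minimize and maximize $\beta_h$ over it.

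With i.i.d. noise and zero initial values, $E_A(\mathbf x_t\mathbf x_t')$ is non-decreasing in $t$. Thus $\sum_{t\le rn}E_A(\mathbf x_t\mathbf x_t')\preceq rG$. The Kullback–Leibler divergence of the law of $y_1,\ldots,y_{\lfloor rn\rfloor}$ under $A$ from its law under $A^\pm$ is therefore

$$\frac12\sum_{t\le rn}E_A\|\Sigma^{-1/2}(A^\pm-A)\mathbf x_t\|^2\le\frac12r\|\Sigma^{-1}\|M^2 .$$

By Pinsker's inequality, we can choose $r$, depending only on $M$, $\Sigma$ and $\delta$, so that both total variation distances are at most $\delta/4$. The coverage of $\mathcal J$ at $A^-$ and $A^+$ then implies

$$P_A\{\beta_h(A^-)\in\mathcal J,\ \beta_h(A^+)\in\mathcal J\}\ge1-2\alpha-\delta/2 .$$

On the intersection of this event with the one in (C.6), we have $\mathcal I_h\subset[\beta_h(A^-),\beta_h(A^+)]\subset\mathcal J$. This proves (4.6). $\square$

## References

[1] Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. In *Advances in Neural Information Processing Systems* **24**.

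[2] Chan, N.H. and Wei, C.Z. (1988). Limiting distributions of least squares estimates of unstable autoregressive processes. *Ann. Statist.* **16** 367–401.

[3] Chen, X., Kane, D.M., Price, E. and Song, Z. (2016). Fourier-sparse interpolation without a frequency gap. In *Proc. 57th IEEE Symposium on Foundations of Computer Science*.

[4] de la Peña, V.H., Klass, M.J. and Lai, T.L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32** 1902–1933.

[5] Findley, D.F. and Wei, C.Z. (2002). AIC, overfitting principles, and the boundedness of moments of inverse matrices for vector autoregressions and related models. *J. Multivariate Anal.* **83** 415–450.

[6] Guo, J., Wang, E. and Xu, K.-L. (2026). Intentionally overidentifying local projections. arXiv:2610.13269.

[7] Holberg, C. and Ditlevsen, S. (2023). Uniform inference for cointegrated vector autoregressive processes. arXiv:2306.03632.

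[8] Ing, C.-K. (2007). Accumulated prediction errors, information criteria and optimal forecasting for autoregressive time series. *Ann. Statist.* **35** 1238–1277.

[9] Ing, C.-K., Lin, J.-L. and Yu, S.-H. (2009). Toward optimal multistep forecasts in non-stationary autoregressions. *Bernoulli* **15** 402–437.

[10] Inoue, A. and Kilian, L. (2020). The uniform validity of impulse response inference in autoregressions. *J. Econometrics* **215** 450–472.

[11] Jordà, Ò. (2005). Estimation and inference of impulse responses by local projections. *Amer. Econom. Rev.* **95** 161–182.

[12] McLeish, D.L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[13] Mikusheva, A. (2012). One-dimensional inference in autoregressive models with the potential presence of a unit root. *Econometrica* **80** 173–212.

[14] Montiel Olea, J.L. and Plagborg-Møller, M. (2021). Local projection inference is simpler and more robust than you think. *Econometrica* **89** 1789–1823.

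[15] Phillips, P.C.B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory* **29** 808–837.

[16] Simchowitz, M., Mania, H., Tu, S., Jordan, M.I. and Recht, B. (2018). Learning without mixing: Towards a sharp analysis of linear system identification. In *Proc. 31st Conference on Learning Theory*.

[17] Toda, H.Y. and Yamamoto, T. (1995). Statistical inference in vector autoregressions with possibly integrated processes. *J. Econometrics* **66** 225–250.

[18] Tu, S., Frostig, R. and Soltanolkotabi, M. (2024). Learning from many trajectories. *J. Mach. Learn. Res.* **25**.

[19] Wei, C.Z. (1987). Adaptive prediction by least squares predictors in stochastic regression models with applications to time series. *Ann. Statist.* **15** 1667–1682.

[20] Wright, J.H. (2000). Confidence intervals for univariate impulse responses with a near unit root. *J. Bus. Econom. Statist.* **18** 368–373.

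[21] Xu, K.-L. (2023). Local projection based inference under general conditions. Working paper, Indiana Univ.
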